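\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}

\title{Fractional pure birth processes and polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short derivation of the Orsingher--Polito formula for the state probabilities $p_k^\nu(t)$ of the fractional pure birth process with rates $\lambda_k$. The governing equations say precisely that $\sum_k p_k^\nu(t)\prod_{j<k}(1-x/\lambda_j)$ agrees with the Mittag--Leffler function $E_{\nu,1}(-xt^\nu)$ at the points $x=\lambda_1,\lambda_2,\ldots$. The distribution is then read off as the leading coefficient of an interpolating polynomial. Existence, uniqueness and the explicit formula are obtained together, without Laplace transforms, determinants or matrix functions. The subordination relation follows, and the linear process is treated in Section 3.
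\end{abstract}

\section{Introduction}

In a pure birth process $\mathcal N(t)$, $t\ge0$, a population of size $k$ gains a new member at rate $\lambda_k>0$ and never loses one. If the population descends from a single individual, the probabilities $p_k(t)=\Pr\{\mathcal N(t)=k\}$ obey
\begin{equation}\label{classical}
\frac{\dd p_k}{\dd t}=-\lambda_kp_k+\lambda_{k-1}p_{k-1},\qquad k\ge1,
\end{equation}
with $p_1(0)=1$ and $p_k(0)=0$ for $k\ge2$. The last term is absent when $k=1$. The same equations describe a chain of radioactive decays, and in that setting they were solved by Bateman \cite{bateman}.

Orsingher and Polito \cite{op} studied the process $\mathcal N_\nu(t)$, $0<\nu\le1$, whose state probabilities solve
\begin{equation}\label{cauchy}
\begin{cases}
\dfrac{\dd^\nu p_k}{\dd t^\nu}=-\lambda_kp_k+\lambda_{k-1}p_{k-1}, & k\ge1,\\[6pt]
p_1(0)=1,\qquad p_k(0)=0, & k\ge2.
\end{cases}
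\end{equation}
Here $\dd^\nu/\dd t^\nu$ is the ordinary derivative if $\nu=1$, and otherwise it is the Dzherbashyan--Caputo derivative
\begin{equation}\label{caputo}
\frac{\dd^\nu f}{\dd t^\nu}=\frac1{\Gamma(1-\nu)}\int_0^t\frac{f'(s)}{(t-s)^\nu}\,\dd s .
\end{equation}
Their main result (Theorem 2.1 of \cite{op}) is the formula
\begin{equation}\label{formula}
p_k^\nu(t)=\prod_{j=1}^{k-1}\lambda_j\;\sum_{m=1}^k
\frac{E_{\nu,1}(-\lambda_mt^\nu)}{\prod_{l=1,\,l\ne m}^k(\lambda_l-\lambda_m)},\qquad k\ge1,
\end{equation}
where $E_{\nu,1}(z)=\sum_{h\ge0}z^h/\Gamma(\nu h+1)$ and empty products equal one. In view of the denominators, the rates are understood to be distinct.

The proof in \cite{op} is an induction on $k$, with a Laplace transform at each step, closed by an identity for Vandermonde determinants. A quicker route starts from the product
\begin{equation}\label{laplace}
\int_0^\infty e^{-\mu t}p_k^\nu(t)\,\dd t=\frac{\lambda_1\cdots\lambda_{k-1}\,\mu^{\nu-1}}{(\mu^\nu+\lambda_1)\cdots(\mu^\nu+\lambda_k)},
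\end{equation}
given for state-dependent orders by Garra, Orsingher and Polito \cite{gop}, and expands it in partial fractions. This route rests on the transforms of \eqref{caputo} and of $E_{\nu,1}$, on the uniqueness theorem for Laplace transforms, and on a proof that solutions exist and can be transformed. Kataria and Vellaisamy \cite{kv} use Adomian decomposition instead, and Cruz-L\'opez and Espinosa-Paredes \cite{cruz} treat the corresponding decay chain. One can also evaluate $E_{\nu,1}$ at a bidiagonal matrix by the formula of Opitz \cite{opitz} (see de Boor \cite{deboor}), which then carries the algebraic work. Finally, \eqref{formula} can be checked by substitution once it is known, with separate arguments for the equations, the initial values and uniqueness.

We show below that \eqref{cauchy} is \emph{equivalent} to the interpolation conditions
\begin{equation}\label{idea}
\sum_{k\ge1}p_k(t)\prod_{j=1}^{k-1}\Bigl(1-\frac{x}{\lambda_j}\Bigr)=E_{\nu,1}(-xt^\nu)
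\qquad\text{for }x=\lambda_1,\lambda_2,\ldots,
\end{equation}
in which every sum is finite. It takes one summation of the equations to reach \eqref{idea}, and one comparison of coefficients to pass from there to \eqref{formula}. The only analytic input is the case $k=1$, which is part of the theorem and hence of any proof. No formula has to be guessed and no growth condition is imposed. The identity
\begin{equation}\label{identity}
\sum_{m=1}^k\frac1{\prod_{l=1,\,l\ne m}^k(\lambda_l-\lambda_m)}=0,\qquad k\ge2,
\end{equation}
on which the proof in \cite{op} turns, is not needed in advance: it comes out as the case $t=0$ of the result.

The ingredients have classical precedents. The telescoping of Newton polynomials against a bidiagonal system underlies the method of Putzer \cite{putzer} for the matrix exponential, extended to fractional systems by Rodrigo \cite{rodrigo}. There the solution of the bidiagonal system is the input, while here it is the unknown. Up to normalization, the sums in \eqref{idea} are the combinations by which Sun, Petersen and Clement \cite{sun} decouple first-order reaction chains, and their weights are eigenvectors of the kind used by Moral and Pacheco \cite{moral} for $\nu=1$. The simplification comes from viewing these combinations as the values of a single polynomial. All their initial values are then equal to one, and no second family of eigenvectors or inverse matrix has to be computed.

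\section{The state probabilities of the generalized fractional birth process}

A solution of \eqref{cauchy} is a sequence of functions, absolutely continuous on bounded subintervals of $[0,\infty)$, which take the prescribed initial values and satisfy the equations almost everywhere. The solution we find satisfies them at every $t>0$. We use the familiar fact that, for $x\ge0$,
\begin{equation}\label{scalar}
\frac{\dd^\nu y}{\dd t^\nu}=-xy,\quad y(0)=1
\qquad\Longleftrightarrow\qquad y(t)=E_{\nu,1}(-xt^\nu).
\end{equation}
For completeness, it is proved in Remark \ref{rem-scalar}.

\begin{thm}\label{main}
Let $0<\nu\le1$ and let $\lambda_1,\lambda_2,\ldots$ be distinct positive numbers. Problem \eqref{cauchy} has exactly one solution, and this solution is \eqref{formula}.
\end{thm}

\begin{proof}
The polynomials $\pi_k(x)=\prod_{j=1}^{k-1}(1-x/\lambda_j)$ satisfy
\[
\lambda_k\bigl[\pi_{k+1}(x)-\pi_k(x)\bigr]=-x\,\pi_k(x),
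\]
and $\pi_k(\lambda_m)=0$ exactly when $k>m$. Put $G_m(t)=\sum_{k=1}^mp_k(t)\pi_k(\lambda_m)$. We multiply the $k$th equation and the $k$th initial condition in \eqref{cauchy} by $\pi_k(\lambda_m)$ and add over $k\le m$. Since $\pi_{m+1}(\lambda_m)=0$, a shift of the index gives
\begin{equation}\label{decoupled}
\frac{\dd^\nu G_m}{\dd t^\nu}
=\sum_{k=1}^m\lambda_kp_k\bigl[\pi_{k+1}(\lambda_m)-\pi_k(\lambda_m)\bigr]
=-\lambda_mG_m,\qquad G_m(0)=1 .
\end{equation}
This operation is reversible, because the weights $\pi_k(\lambda_m)$ form a triangular array with non-zero diagonal. By \eqref{scalar}, problem \eqref{cauchy} is therefore equivalent to
\begin{equation}\label{interp}
\sum_{k=1}^mp_k(t)\pi_k(\lambda_m)=E_{\nu,1}(-\lambda_mt^\nu),\qquad m\ge1 .
\end{equation}
This triangular system has exactly one solution $(p_k^\nu)$, made of finite linear combinations of the right-hand sides. It satisfies
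\begin{equation}\label{lagrange}
\sum_{j=1}^kp_j^\nu(t)\pi_j(x)=\sum_{m=1}^kE_{\nu,1}(-\lambda_mt^\nu)
\prod_{l=1,\,l\ne m}^k\frac{\lambda_l-x}{\lambda_l-\lambda_m},
\end{equation}
since both sides are polynomials in $x$ of degree less than $k$ and, by \eqref{interp}, they agree at $\lambda_1,\ldots,\lambda_k$. The coefficient of $(-x)^{k-1}$ on the left is $p_k^\nu(t)/(\lambda_1\cdots\lambda_{k-1})$. Equating it with the coefficient on the right gives \eqref{formula}.
\end{proof}

\begin{rem}\label{rem-scalar}
We recall the standard proof of \eqref{scalar}. For $a>0$, let $g_a(t)=t^{a-1}/\Gamma(a)$ and $J^af(t)=\int_0^tg_a(t-s)f(s)\,\dd s$, and let $J^0$ be the identity. Then $\dd^\nu f/\dd t^\nu=J^{1-\nu}f'$, and the beta integral gives $J^ag_b=g_{a+b}$ and $J^aJ^b=J^{a+b}$.

The function $y(t)=E_{\nu,1}(-xt^\nu)$ equals $1+\int_0^t\sum_{h\ge1}(-x)^hg_{\nu h}(s)\,\dd s$, and
\[
J^{1-\nu}y'=\sum_{h\ge1}(-x)^hg_{\nu(h-1)+1}=-xy .
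\]
Both termwise integrations are justified by the convergence of $E_{\nu,1}(xt^\nu)$. If $z$ is the difference of two solutions, then $z=J^\nu J^{1-\nu}z'=-xJ^\nu z$. Hence $z=(-x)^nJ^{n\nu}z$ for every $n$, and
\[
|z(t)|\le\frac{(xt^\nu)^n}{\Gamma(n\nu+1)}\max_{[0,t]}|z|\longrightarrow0\qquad\text{as }n\to\infty .
\]
\end{rem}

\begin{rem}
Theorem \ref{main} remains true if one of the distinct rates, say $\lambda_r$, is zero. The polynomials $\pi_1,\ldots,\pi_r$ are still defined. For $m=r$ we have $G_r=p_1+\cdots+p_r$, and \eqref{decoupled} is the plain sum of the first $r$ equations. The proof thus covers $k\le r$. For $k>r$, the uniqueness argument of Remark \ref{rem-scalar} gives successively $p_k=0$, in agreement with the factor $\lambda_r$ in \eqref{formula}.
\end{rem}

\begin{rem}
The functions \eqref{formula} are indeed state probabilities, as the subordination relation of \cite{op} shows. For $0<\nu<1$, let $T_{2\nu}(t)$ be distributed according to the folded fundamental solution of $\partial^{2\nu}u/\partial t^{2\nu}=\partial^2u/\partial s^2$, and let $T_2(t)=t$. It is known (see Mainardi, Mura and Pagnini \cite{mmp}) that $T_{2\nu}(t)$ is a positive random variable with the law of $t^\nu T_{2\nu}(1)$, and that
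\[
\mathbb E\,e^{-xT_{2\nu}(t)}=E_{\nu,1}(-xt^\nu),\qquad x\ge0,\ t>0 .
\]
The coefficients in \eqref{formula} do not depend on $\nu$, and $p_k^1(s)=\Pr\{\mathcal N(s)=k\}$ by \eqref{classical} and uniqueness. Therefore, with $T_{2\nu}(t)$ independent of $\mathcal N$,
\begin{equation}\label{subordination}
p_k^\nu(t)=\int_0^\infty p_k^1(s)\Pr\{T_{2\nu}(t)\in\dd s\}=\Pr\{\mathcal N(T_{2\nu}(t))=k\}\ge0 .
\end{equation}
The classical mass $\sum_kp_k^1(s)$ is non-increasing in $s$, and it is identically one if and only if $\sum_k1/\lambda_k=\infty$ (Feller \cite{feller}, Section XVII.4). By \eqref{subordination} and the scaling of $T_{2\nu}$, the same condition is necessary and sufficient for $\sum_kp_k^\nu(t)=1$ to hold for all $t$.
\end{rem}

\section{The fractional Yule--Furry process}

For the linear rates $\lambda_k=\lambda k$, $\lambda>0$, the weights of the previous section are signed binomial coefficients,
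\begin{equation}\label{weights}
\pi_k(\lambda m)=\prod_{j=1}^{k-1}\frac{j-m}{j}=(-1)^{k-1}\binom{m-1}{k-1}.
\end{equation}
Theorem 3.1 of \cite{op}, proved there by a second induction, is now immediate.

\begin{thm}
For $\lambda_k=\lambda k$, the solution of \eqref{cauchy} is
\begin{equation}\label{linear}
p_k^\nu(t)=\sum_{m=1}^k(-1)^{m-1}\binom{k-1}{m-1}E_{\nu,1}(-\lambda mt^\nu),\qquad k\ge1 .
\end{equation}
\end{thm}

\begin{proof}
In \eqref{formula}, the product in front of the sum equals $\lambda^{k-1}(k-1)!$ and the $m$th denominator equals $(-1)^{m-1}\lambda^{k-1}(m-1)!\,(k-m)!$.
\end{proof}

\begin{rem}
By \eqref{weights}, the conditions \eqref{interp} become
\[
\sum_{k=1}^m(-1)^{k-1}\binom{m-1}{k-1}p_k^\nu(t)=E_{\nu,1}(-\lambda mt^\nu),\qquad m\ge1 .
\]
Thus the state probabilities and the values of the Mittag--Leffler function are binomial transforms of each other, and in the linear case the last step of the proof of Theorem \ref{main} reduces to binomial inversion.
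\end{rem}

\end{document}
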